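\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\title{Tight bounds on non-adaptive group testing estimation\\ at every accuracy and confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bshouty, Cheung, Harcos, Hatami, and Ostuni showed that estimating the number of defectives among $n$ items within a factor $\alpha=1+\Omega(1)$, with constant error probability, takes $\Omega(\log_\alpha n)$ non-adaptive queries. We determine the query complexity up to an absolute constant for every factor $\alpha>1$ and every error probability $\delta\le1/3$. For $\alpha=1+\eps$ we also find the leading constant. If $\eps\to0$ and $\eps^2n/\ln(1/\delta)\to\infty$, the complexity is
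\[
\Bigl(\frac{24}{\pi^2}+o(1)\Bigr)\frac{z_\delta^2}{\eps^2}\ln\frac{\eps^2n}{\ln(1/\delta)},
\]
where $z_\delta$ is the two-sided normal quantile. For threshold queries, when the promised range reaches large enough values, we obtain the optimal order for every threshold and the leading constant for every fixed threshold. The lower bounds allow the queries to overlap arbitrarily.
\end{abstract}

\section{Introduction}
In \emph{group testing}, which goes back to Dorfman \cite{Dor43}, an unknown set of $d$ out of $n$ items is defective. A query names a set of items and learns whether any of them is defective. We study randomized \emph{non-adaptive} algorithms, which fix their queries before seeing any answer. The goal is an \emph{$\alpha$-estimate}, a number $d^*\in[d,\alpha d]$. Let $q(n;\alpha,\delta)$ be the least number of queries that yields one with probability at least $1-\delta$ for every nonempty defective set. (One more query handles $d=0$.) Throughout, $0<\delta\le1/3$ and
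\[
h=\ln\alpha,\qquad D=\ln(1/\delta).
\]

For constant $\alpha$, Bshouty \cite{Bsh19} gave an algorithm with $O(D\log n)$ queries. Damaschke and Sheikh Muhammad \cite{DS10} proved an $\Omega(\log n)$ lower bound for queries whose items are chosen independently. They conjectured it in general, and raised the question of the best constant factor for a related notion of accuracy. After the nearly tight bounds of \cite{RT16,Bsh19}, Bshouty, Cheung, Harcos, Hatami, and Ostuni \cite{BCHHO} proved that $q(n;\alpha,1/3)=\Omega(\log_\alpha n)$ for $\alpha=1+\Omega(1)$.

Less was known about the cost of accuracy and confidence. For constant $\alpha$, the report \cite{Bsh18} states a lower bound of $\tilde\Omega(D\log n)$. For $\alpha=1+\eps$, Ron and Tsur \cite{RT16} gave an algorithm with $\tilde O(\eps^{-3}\log n)$ queries, and the sketching lower bound of Jayram and Woodruff \cite{JW13} gives $\Omega(D/\eps^2)$ for large $n$, with no factor $\log n$. Deterministic algorithms are treated in \cite{BH20}. Our first result settles the order of magnitude on the whole range.

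\begin{theorem}\label{thm:main}
Let $1<\alpha<n$. Put $\beta=\max\{\alpha,2\}$ and $k=\min\{n/\beta,\ 1+D/h+D/h^2\}$. Then, with absolute implied constants,
\[
q(n;\alpha,\delta)=\Theta\bigl(k\log_\beta(n/k)\bigr).
\]
\end{theorem}

In particular, for $\alpha=1+\eps\le2$ the complexity is $\Theta(\eps^{-2}D\log(\eps^2n/D))$ if $D/\eps^2\le n/2$, and $\Theta(n)$ otherwise. Our second result gives the constant. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and define $z_\delta$ by $2\Phi(-z_\delta)=\delta$.

\begin{theorem}\label{thm:sharp}
If $\eps\to0$ and $\eps^2n/D\to\infty$, with $\delta$ fixed or varying, then
\[
q(n;1+\eps,\delta)=\Bigl(\frac{24}{\pi^2}+o(1)\Bigr)\frac{z_\delta^2}{\eps^2}\ln\frac{\eps^2n}{D}.
\]
\end{theorem}

For $\delta=1/3$ this is about $2.28\,\eps^{-2}\ln(\eps^2n)$.

As in \cite{BCHHO}, both results come from statements about \emph{threshold queries} \cite{Dam06} under a \emph{promise}. A $\lambda$-threshold query is positive when it holds $\lambda$ or more defectives. For integers $\lambda\le L\le U\le n$, let $q_\lambda(L,U;\alpha,\delta)$ be the complexity with such queries when $d\in[L,U]$ is promised. The lower bound of \cite{BCHHO} is $\Omega(\log_\alpha(U/L))$ for $\alpha=1+\Omega(1)$, and it is matched there for constant $\lambda$ and $\delta$.

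\begin{theorem}\label{thm:threshold}
There is an absolute constant $C_0$ for which the following holds. Let $L_0=\lceil C_0D/\min\{h,1\}^2\rceil$ and $w=\sqrt\lambda+\lambda\min\{h,1\}$. Suppose that $U\ge2\alpha^2L$, and that either $L\ge L_0$ or $U\ge2\alpha^2L_0^2$. Then, with absolute implied constants,
\[
q_\lambda(L,U;\alpha,\delta)=\Theta\Bigl(\Bigl(\frac1h+\frac{D}{wh^2}\Bigr)\ln\frac UL\Bigr).
\]
The upper bound does not need the condition involving $L_0$.
\end{theorem}

Large thresholds therefore help. For constant $\delta$ and $\alpha=1+\eps$, the coefficient of $\ln(U/L)$ has order $1/\eps+1/(\eps^2\sqrt\lambda)$. Some condition like the one involving $L_0$ is necessary, since $n$ queries always suffice when $\lambda=1$.

To state the last result, set
\[
F(x)=\Pr(\mathrm{Poisson}(e^x)\ge\lambda),\qquad
c_\lambda=\int_{\mathbb R}\frac{F'(x)^2}{F(x)(1-F(x))}\,dx,\qquad\text{so that}\quad
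c_1=\int_0^\infty\frac{\mu\,d\mu}{e^\mu-1}=\frac{\pi^2}6 .
\]

\begin{theorem}\label{thm:thresholdsharp}
Fix $\lambda$. If $\eps\to0$, $U/L\to\infty$ and $L\ge D/\eps^2$, with $\delta$ fixed or varying, then
\[
q_\lambda(L,U;1+\eps,\delta)=\Bigl(\frac4{c_\lambda}+o(1)\Bigr)\frac{z_\delta^2}{\eps^2}\ln\frac UL .
\]
\end{theorem}

The algorithm behind Theorem~\ref{thm:thresholdsharp} chooses items independently. So in this regime, correlating the queries cannot even improve the leading constant.

\subsection{Distinguishing nearby densities}
The proof in \cite{BCHHO} couples two planted defective sets so that, at a typical scale, no answer changes. For sizes within a factor $1+\eps$, an argument of that kind stops at $\eps^{-1}\log n$ queries. Beyond this point many answers do change, and one must show that the changes are hidden by random fluctuations. The difficulty is that overlapping queries have dependent answers.

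We keep the idea of averaging over scales, which Bshouty \cite{Bsh26} has since combined with entropy to bound the cost of finding some of the defectives. We handle the dependence in two ways.

For Theorem~\ref{thm:threshold}, we expose the defective set in stages. An item is sampled in a way that depends on the hypothesis only when one of its queries comes close to the threshold. The relative entropy of the experiment can then be charged to individual queries.

For Theorem~\ref{thm:thresholdsharp}, we prove that the Fisher information of a family of threshold queries is at most the sum over its members. This is false for general statistics. We represent the score by a discrete Skorokhod integral, a standard object of Malliavin calculus (see \cite{Pri08}). We combine queries by a pointwise maximum, as in the classical proof that capacity is subadditive. A reduction to bounded overlaps then turns the information bound into a Gaussian bound on the error probability.

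\paragraph{Related work}
The number $\pi^2/6$ is known as the normalized Fisher information of the Flajolet--Martin sketch, computed by Pettie and Wang \cite{PW21}. Their lower bound on sketch size, and those of Jiang, Wang, and Yao \cite{JWY26}, apply to the restricted class of linearizable sketches. Closest to Theorem~\ref{thm:sharp}, Azimi-Abarghouyi \cite{AA26} integrates Fisher information over scales to get a lower bound with the same number, for non-adaptive designs with independent Bernoulli participation. Our lower bounds assume no structure on the queries.

\paragraph{Overview}
Section~\ref{sec:prelims} collects notation and tools. Sections~\ref{sec:order} and~\ref{sec:constant} prove the lower bounds of Theorems~\ref{thm:threshold} and~\ref{thm:thresholdsharp}. Section~\ref{sec:classical} deduces Theorems~\ref{thm:main} and~\ref{thm:sharp}, and Section~\ref{sec:conclude} says what remains open. The algorithms are in Appendix~\ref{app:upper}.

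\section{Preliminaries}\label{sec:prelims}

\subsection{Notations}
Once its random seed is fixed, an algorithm asks a fixed list of $q$ sets. We write $W$ for a member of the list and $\vec Q(B)$ for the vector of answers on the defective set $B$. Queries with $|W|<\lambda$ are always negative, and we discard them.

\subsection{Planted distributions}
Give the items independent exponential \emph{lifetimes} of mean $1$. For $\theta\ge0$, let $B_\theta$ be the set of items whose lifetime exceeds $\theta$. Thus $B_\theta$ contains each item independently with probability $e^{-\theta}$, and $B_{\theta+s}$ keeps each item of $B_\theta$ independently with probability $e^{-s}$. Let $P_\theta$ be the law of $\vec Q(B_\theta)$.

The count $|W\cap B_\theta|$ decreases in $\theta$ and leaves the value $l$ at rate $l$. Hence
\begin{equation}\label{eq:occ}
\int_0^\infty\Pr(|W\cap B_\theta|=l)\,d\theta\le\frac1l\qquad(l\ge1).
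\end{equation}
The Chernoff bound gives, for $0<\eta\le1$,
\begin{equation}\label{eq:chernoff}
\Pr\bigl(|B_\theta|\notin[ne^{-\theta-\eta},ne^{-\theta+\eta}]\bigr)\le2\exp(-\eta^2ne^{-\theta}/8).
\end{equation}
A binomial variable of variance $\sigma^2$ has fourth central moment at most $3\sigma^4+\sigma^2$, so
\begin{equation}\label{eq:fourth}
\Pr\bigl(|\Bin(l,e^{-s})-le^{-s}|\ge y\bigr)\le\frac{3l^2s^2+ls}{y^4}.
\end{equation}

\subsection{Relative entropy and dependent variables}
We use the chain rule and the data processing inequality for the relative entropy $\KL$. Between bits with means $a$ and $a'$ it is at most $(a-a')^2/(a'(1-a'))$. If some event has probability at least $1-\delta'$ under $P$ and at most $\delta'<1/2$ under $P'$, then
\begin{equation}\label{eq:test}
\KL(P\|P')\ge(1-2\delta')\ln\frac{1-\delta'}{\delta'} .
\end{equation}
We also use three published inequalities.
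\begin{itemize}
\item \emph{Harris} \cite{Har60}. Increasing events of independent bits satisfy $\Pr(\bigcap_iA_i)\ge\prod_i\Pr(A_i)$.
\item \emph{Freedman} \cite{Fre75}. Suppose a martingale has increments of absolute value at most $1$, with conditional variances summing to at most $v$. Then it moves by $y$ or more with probability at most $2\exp(-y^2/(2v+2y))$.
\item \emph{F\'eray, M\'eliot, and Nikeghbali} \cite[Chapter 9]{FMN16}. A \emph{dependency graph} for a family of random variables is a graph on the family in which disjoint subfamilies with no edge between them are independent. Suppose $N$ variables of absolute value at most $A$ have a dependency graph of maximum degree at most $\Delta$. Then the $j$th cumulant of their sum has absolute value at most $2^{j-1}j^{j-2}N(\Delta+1)^{j-1}A^j$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:order}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound we may assume $L\ge L_0$. Otherwise we shrink the promise to $[L_0,U]$, which at most halves $\ln(U/L)$. Consider an algorithm with $q$ queries.

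We begin with the term $1/h$. Put $d_0=L$ and $d_{j+1}=\lfloor\alpha d_j\rfloor+1$. Since $L\ge1/h$, we have $d_{j+1}\le\alpha^2d_j$. Hence $d_m\le U$ for $m=\lfloor\frac12\log_\alpha(U/L)\rfloor\ge1$. For each $j<m$, with probability at least $1/3$ the algorithm is correct on both $\{1,\dots,d_j\}$ and $\{1,\dots,d_{j+1}\}$, and then some answer differs between these sets. Each answer changes at most once along the chain, so $q\ge m/3$.

The other term comes from the following lemma.

\begin{lemma}\label{lem:KL}
For any $q$ deterministic $\lambda$-threshold queries and any $h>0$,
\[
\int_{1/8}^\infty\KL(P_\theta\|P_{\theta+h})\,d\theta=O\bigl(qh^2(\sqrt\lambda+\lambda\min\{h,1\})\bigr).
\]
\end{lemma}

Let $\eta=\min\{h,1\}/20$ and $H=h+3\eta$. Take $\theta$ in the interval $[\ln(n/U)+1/8,\ \ln(n/L)-H-\eta]$. Its length is at least $\frac12\ln(U/L)$, because $U\ge2\alpha^2L$. If $C_0$ is large, the probability in \eqref{eq:chernoff} is at most $\delta/8$ at both $\theta$ and $\theta+H$, and outside that event the promise holds. So, except with probability $9\delta/8$ in each case, the output is at least $ne^{-\theta-\eta}$ on $B_\theta$ and at most $ne^{-\theta-2\eta}$ on $B_{\theta+H}$.

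By \eqref{eq:test}, the average over seeds of $\KL(P_\theta\|P_{\theta+H})$ is $\Omega(D)$. Integrating over $\theta$ and applying Lemma~\ref{lem:KL} gives $D\ln(U/L)=O(qwh^2)$, which proves the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
First let $h>1/16$. Revealing $B_\theta$ under both hypotheses gives
\[
\KL(P_\theta\|P_{\theta+h})\le\E\bigl[-\ln\Pr(\vec Q(B_{\theta+h})=\vec Q(B_\theta)\mid B_\theta)\bigr].
\]
The answers agree exactly when every positive query stays positive. By the Harris inequality and \eqref{eq:occ}, the integral is at most
\[
q\sum_{l\ge\lambda}\frac1l\ln\frac1{\Pr(\Bin(l,e^{-h})\ge\lambda)}.
\]
The logarithm is always at most $\lambda h$. For $l>4\lambda e^h$ it is at most $4e^h/l$, by Chebyshev's inequality. The sum is therefore $O(\lambda h^2)$.

Now let $h\le1/16$. Put $r_j=2^{-j-3}$, and let $J\ge0$ be the largest index with $r_J\ge\max\{2h,\lambda^{-1/2}/8\}$. Set
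\[
r=r_J,\qquad v=8\lambda r,\qquad a_j=v(1+r_j^{1/4}).
\]
Then $\sqrt\lambda\le v\le\lambda$ and $v=O(\sqrt\lambda+\lambda h)$, so it suffices to prove the bound $O(qvh^2)$.

\medskip\noindent\emph{The experiment.}
Fix $\theta\ge1/8$ and a mode $b\in\{0,1\}$. We build sets $Z_0\supseteq\dots\supseteq Z_J$ and gradually give each item $x$ a bit $X_x$. An item that falls outside the current set before it has a bit receives $X_x=0$. Within each step, the choices for different items are independent.
\begin{enumerate}
\item Put each item in $Z_0$ with probability $e^{-\theta+r_0}$.
\item For $j=0,\dots,J$:
\begin{enumerate}
\item For each query $W$, let $M_j=e^{-r_j}|W\cap Z_j|$. \emph{Flag} $W$ if $j$ is the first index with $|M_j-\lambda|\le a_j$.
\item Each item of a flagged query that has no bit receives one, of mean $e^{-r_j-bh}$.
\item If $j<J$, form $Z_{j+1}$ from $Z_j$. Keep an item without a bit with probability $e^{r_{j+1}-r_j}$. Keep an item with bit $i$ with probability
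$\Pr(x\in B_{\theta-r_{j+1}}\mid x\in B_{\theta-r_j},\ 1_{B_\theta}(x)=i)$, regardless of the mode.
\end{enumerate}
\item Each item still without a bit receives $X_x=1$ with probability $e^{-2r}$, and is otherwise \emph{pending}. A query is \emph{undecided} if the bits assigned so far do not determine its answer on $\{x:X_x=1\}$.
\item Each pending item receives a bit of mean $\pi_b=(e^{-r-bh}-e^{-2r})/(1-e^{-2r})$.
\end{enumerate}
The \emph{transcript} records all choices, except that in Step 4 it records only the bits of items in undecided queries. It determines all answers on $\{x:X_x=1\}$.

We claim that this set has the law of $B_{\theta+bh}$. Give each item a value, initially $e^{-\theta-bh}$. The value is $e^{-r_j-bh}$ while the item is in the current set $Z_j$ without a bit, $\pi_b$ while it is pending, and $X_x$ once it has a bit. Given the past, every step updates the values independently and preserves their means. So the product of the values over any fixed set $T$ is a martingale. This gives $\E\prod_{x\in T}X_x=e^{-(\theta+bh)|T|}$ and proves the claim.

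It follows that $\KL(P_\theta\|P_{\theta+h})$ is at most the relative entropy between the transcripts in modes $0$ and $1$. Only Steps 2(b) and 4 depend on the mode. In the chain rule, a bit drawn in Step 2(b) at stage $j$ costs $O(h^2/r_j)$. A recorded bit in Step 4 costs $O(h^2/r^2)$, because $h\le r/2$ keeps $\pi_1$ bounded away from $0$ and $1$. We charge each cost to a query that caused the bit to be drawn or recorded.

The expected charges are computed in mode $0$. That mode can be realized by taking $Z_j=B_{\theta-r_j}$ and $X_x=1_{B_\theta}(x)$, with Step 3 selecting the items of $B_{\theta+r}$. Indeed, the past only confines each lifetime to an interval, so every step has the prescribed conditional law. Fix a query $W$ and write $K(t)=|W\cap B_t|$. We show that its expected charge, integrated over $\theta$, is $O(vh^2)$.

\medskip\noindent\emph{Stage $0$.}
Only $O(v)$ values $l$ of $K(\theta-r_0)$ cause a flag, and the charge is then $O(lh^2)$. By \eqref{eq:occ} the integrated charge is $O(vh^2)$.

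\medskip\noindent\emph{Stage $j\ge1$.}
A flag implies $K(\theta-r_j)=O(\lambda)$, so it costs $O(\lambda h^2/r_j)$. Condition on $K(\theta-r_{j-1})=l$, and let $y=|e^{-r_{j-1}}l-\lambda|-a_j$. A flag at stage $j$ requires
\[
y>g_j:=a_{j-1}-a_j=\Theta(vr_j^{1/4})\qquad\text{and}\qquad|M_j-M_{j-1}|\ge y .
\]
Note that $l=O(\lambda+y)$, $\lambda r_j\ge1/8$, $g_j=\Omega(1)$ and $g_j\le\lambda$. As $l$ varies, $y$ runs through two arithmetic progressions of step at least $1/2$. Since $r_{j-1}-r_j=r_j$, inequalities \eqref{eq:occ} and \eqref{eq:fourth} give
\[
\int_{1/8}^\infty\Pr(\text{flag at stage }j)\,d\theta
\le\sum_{l:\,y>g_j}\frac{3lr_j^2+r_j}{y^4}
=O\Bigl(r_j^2\sum_{l:\,y>g_j}\frac{\lambda+y}{y^4}\Bigr)
=O\Bigl(\frac{\lambda r_j^2}{g_j^3}\Bigr).
\]
The integrated charge is thus $O(h^2\lambda^2v^{-3}r_j^{1/4})=O(vh^2r_j^{1/4})$. Its sum over $j$ is $O(vh^2)$.

\medskip\noindent\emph{Step 4.}
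A flagged query has no pending items. So an undecided query was never flagged, and it satisfies $l:=K(\theta-r)\ge\lambda>K(\theta+r)$. Since $M_J\ge\lambda(1-r)\ge\lambda-v$, the absence of a flag forces $M_J>\lambda+v$. Therefore
\[
y:=le^{-2r}-\lambda>(\lambda+v)(1-r)-\lambda\ge3v/4 .
\]
Given such an $l$, the event $K(\theta+r)<\lambda$ has probability $O(l^2r^2/y^4)$ by \eqref{eq:fourth}, and the charge is $O(lh^2/r^2)$. By \eqref{eq:occ} the integrated charge is
\[
O\Bigl(h^2\sum_{l:\,y>3v/4}\frac{(\lambda+y)^2}{y^4}\Bigr)=O(h^2\lambda^2/v^3)=O(vh^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:thresholdsharp}}\label{sec:constant}
The upper bound is Lemma~\ref{lem:uppersharp}. In this section $\lambda$ is fixed and $\gamma>0$ is a small constant. The lower bound rests on the following lemma.

\begin{lemma}\label{lem:overlap}
There are $\theta_1,H_1>0$, depending only on $\lambda$ and $\gamma$, with the following property. For any $q$ deterministic queries and $0<H\le H_1$, there is a function $R\ge0$ such that $\int_{\theta_1}^\infty R(\theta)^2\,d\theta\le(1+O(\gamma))c_\lambda qH^2$ and
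\[
1-\|P_\theta-P_{\theta+H}\|_{\TV}\ge2(1-\gamma)\,\Phi\bigl(-R(\theta)/2-\gamma\bigr)\qquad(\theta\ge\theta_1).
\]
\end{lemma}

Consider an algorithm with $q$ queries, and take $H=(1+3\gamma)h$. Let $\theta$ range over the interval $[\ln(n/U)+\theta_1,\ \ln(n/L)-\theta_1]$, whose length is $T\sim\ln(U/L)$. Define the events
\[
\mathcal L_\theta=\{d^*<ne^{-\theta-\gamma h}\},\qquad\mathcal H_\theta=\{d^*>ne^{-\theta+h+\gamma h}\}.
\]
We may enlarge the constant $\theta_1$. Since $L\ge D/\eps^2$, inequality \eqref{eq:chernoff} then shows that on $B_\theta$ these disjoint events have total probability at most $(1+\gamma)\delta$. The same holds with $\theta+H$ in place of $\theta$.

The complement of $\mathcal L_\theta$ is contained in $\mathcal H_{\theta+H}$. So for every seed,
\[
1-\|P_\theta-P_{\theta+H}\|_{\TV}\le P_\theta(\mathcal L_\theta)+P_{\theta+H}(\mathcal H_{\theta+H}).
\]
Average over $\theta$ and the seed. The function $\Phi(-x)$ is convex and decreasing for $x\ge0$, so Lemma~\ref{lem:overlap} yields
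\[
2(1-\gamma)\,\Phi\Bigl(-(1+O(\gamma))\frac H2\sqrt{\frac{c_\lambda q}T}-\gamma\Bigr)\le\frac{T+H}T(1+\gamma)\cdot2\Phi(-z_\delta).
\]
The derivative of $\ln\Phi(-x)$ is at most $-\sqrt{2/\pi}$ for $x\ge0$, and $z_\delta>0.96$. Hence $\frac h2\sqrt{c_\lambda q/T}\ge(1-O(\gamma))z_\delta$. As $h\sim\eps$ and $\gamma$ is arbitrary, the theorem follows. The rest of the section proves Lemma~\ref{lem:overlap}.

\subsection{Fisher information of overlapping queries}
Write $\partial_xf(B)=f(B\cup\{x\})-f(B\setminus\{x\})$. Call $x$ \emph{pivotal} if toggling it changes some answer. Suppose each of certain \emph{free} items $x$ lies in $B$ independently with probability $\pi_x(t)\in(0,1)$, a smooth function of $t$, while the other items are fixed. For each free $x$, let $u_x(B)$ be a function that ignores the membership of $x$ and equals $1$ whenever $x$ is pivotal. Summing over free items, define
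\begin{equation}\label{eq:S}
S=\sum_x\pi_x'\,\xi_x\,u_x,\qquad\xi_x=\frac{1_B(x)-\pi_x}{\pi_x(1-\pi_x)}.
\end{equation}

\begin{lemma}\label{lem:score}
We have $\E S=0$, and $\frac d{dt}\E f=\E[fS]$ for every function $f$ of the answers. Moreover,
\begin{equation}\label{eq:energy}
\E S^2\le\sum_x\frac{(\pi_x')^2}{\pi_x(1-\pi_x)}\E u_x^2+\sum_{x\ne y}|\pi_x'\pi_y'|\,\E(\partial_yu_x)^2 .
\end{equation}
Equality holds if all $\pi_x$ coincide and $\partial_yu_x=\partial_xu_y$ for all $x\ne y$.
\end{lemma}
\begin{proof}
Every function $g$ satisfies $\E[\xi_xg]=\E\,\partial_xg$. Also $\partial_x(u_xf)=u_x\partial_xf=\partial_xf$. Hence $\E[fS]=\sum_x\pi_x'\E\,\partial_xf=\frac d{dt}\E f$, and $f=1$ gives $\E S=0$. The diagonal terms of $\E S^2$ form the first sum in \eqref{eq:energy}. For $x\ne y$,
\[
\E[\xi_x\xi_yu_xu_y]=\E\,\partial_x\partial_y(u_xu_y)=\E[\partial_yu_x\cdot\partial_xu_y].
\]
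Now apply $2|ab|\le a^2+b^2$.
\end{proof}

For a query $W$, let $F_W(t)=\Pr(|W\cap B_t|\ge\lambda)$. The Fisher information of its answer is $I_W=(F_W')^2/(F_W(1-F_W))$.

\begin{lemma}\label{lem:single}
Let $t>0$ and $p=e^{-t}$. There are functions $\chi_{W,x}\ge0$ for $x\in W$, depending only on $(B\cap W)\setminus\{x\}$ and equal to $1$ when $x$ is pivotal for $W$, such that for $B=B_t$,
\begin{equation}\label{eq:single}
\frac p{1-p}\sum_{x\in W}\E\chi_{W,x}^2+p^2\sum_{x\ne y\in W}\E(\partial_y\chi_{W,x})^2=I_W(t).
\end{equation}
If $\theta_1$ is large enough in terms of $\lambda$ and $\gamma$, then $\int_{\theta_1}^\infty I_W(t)\,dt\le(1+\gamma)c_\lambda$ for every $W$.
\end{lemma}
\begin{proof}
Let $m=|W|$, $K=|W\cap B_t|$ and $b_l=\Pr(\Bin(m-1,p)=l)$. For $-1\le l\le m$, put
\[
g_l=b_{\lambda-1}\min\Bigl\{\frac{\Pr(K\le l)}{1-F_W},\ \frac{\Pr(K>l)}{F_W}\Bigr\}.
\]
The first term attains the minimum for $l\le\lambda-1$, and the second for $l\ge\lambda-1$. Set $\chi_{W,x}=g_l/b_l$, where $l=|(B\cap W)\setminus\{x\}|$. This equals $1$ when $l=\lambda-1$. On the event $K=l$,
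\[
\sum_{x\in W}\xi_x\chi_{W,x}=\frac{m(g_{l-1}-g_l)}{\Pr(K=l)}=
\begin{cases}-mb_{\lambda-1}/(1-F_W)&\text{if }l<\lambda,\\ mb_{\lambda-1}/F_W&\text{if }l\ge\lambda.\end{cases}
\]
Since $F_W'=-pmb_{\lambda-1}$, the variable \eqref{eq:S} for this single query has second moment $I_W$. The equality case of Lemma~\ref{lem:score} gives \eqref{eq:single}.

For the integral, let $p\le1/2$ and $\mu=mp$. Then $|F_W'|=\lambda\Pr(K=\lambda)\le2\mu\Pr(K=\lambda-1)$, so
\[
I_W\le\lambda(\lambda+2\mu)\Pr(K=\lambda)=O(\mu^\lambda(1+\mu)e^{-\mu}).
\]
This is integrable with respect to $d\mu/\mu=|dt|$. For fixed $\mu$, the condition $t\ge\theta_1\to\infty$ forces $m\to\infty$, and then $I_W$ tends to the integrand of $c_\lambda$ at $\ln\mu$. Apply dominated convergence to the supremum over $m\ge\mu e^{\theta_1}$.
\end{proof}

For any family of queries, set $u_x=\min\{1,\max_{W\ni x}\chi_{W,x}\}$, where an empty maximum is $0$. Then $u_x=1$ when $x$ is pivotal for a member of the family, and
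\begin{equation}\label{eq:max}
u_x^2\le\sum_{W\ni x}\chi_{W,x}^2,\qquad(\partial_yu_x)^2\le\sum_{W\ni x}(\partial_y\chi_{W,x})^2 .
\end{equation}
By Lemma~\ref{lem:score}, the score of the answers is $\E[S\mid\vec Q(B_t)]$. Together with \eqref{eq:energy} and \eqref{eq:single}, this shows that \emph{the Fisher information of the family is at most $\sum_WI_W(t)$}. We will use a conditional version of this argument in which $S$ is nearly Gaussian.

\subsection{Reduction to bounded overlaps}

\begin{lemma}\label{lem:gauss}
For all $A,\Delta,M,\gamma>0$ there is a constant $C$ with the following property. Let $S$ be a sum of at most $N$ centered variables of absolute value at most $A$, with a dependency graph of maximum degree at most $\Delta$. Put $\sigma^2=\E S^2+N/M$. Then every random variable $f\in[0,1]$ with $\E f=\Phi(z)$ satisfies
\[
|\E[fS]|\le\varphi(z)\bigl((1+\gamma)\sigma+C(1+|z|)\bigr).
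\]
\end{lemma}
\begin{proof}
Add to $S$ a sum of $N$ fresh independent signs, each scaled by $M^{-1/2}$. This leaves $\E[fS]$ unchanged and makes the variance $\sigma^2\ge N/M$. By the cumulant bound, the $j$th cumulant is now at most $j!\,C_1^j\sigma^2$ in absolute value, for a constant $C_1$. This has two consequences. First, for a constant $a_0>0$,
\[
\ln\E e^{aS}\le(1+\gamma)a^2\sigma^2/2\qquad(|a|\le a_0).
\]
Second, along any sequence with $\sigma\to\infty$, all moments of $S/\sigma$ tend to those of a standard normal variable $G$.

Replacing $f$ by $1-f$ and $S$ by $-S$ as needed, assume $z\le0$ and $\E[fS]\ge0$. Let $g=\Phi(z)$. Jensen's inequality gives $a\E[fS]/g\le\ln(1/g)+\ln\E e^{aS}$. Optimizing over $a\in(0,a_0]$,
\[
\E[fS]\le g\Bigl(\sigma\sqrt{2(1+\gamma)\ln(1/g)}+\frac2{a_0}\ln(1/g)\Bigr).
\]
As $z\to-\infty$ we have $g\sim\varphi(z)/|z|$ and $2\ln(1/g)\sim z^2$. This proves the claim for $z\le-Z$, with $Z$ a large constant.

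Let $-Z\le z\le0$. If $\sigma$ exceeds a large constant, we can couple $S$ with $G$ so that $\E|S/\sigma-G|\le\gamma\varphi(Z)$. The claim then follows from $\E[fG]\le\E[G\,1_{G>-z}]=\varphi(z)$. For smaller $\sigma$, use $|\E[fS]|\le\sigma$ and increase $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Choose constants in this order: $r$ large, $M$ large, $\zeta=M^{-2}$, $\theta_1\ge r$ large, and $H_1\le\zeta/2$ small. Fix $\theta\ge\theta_1$. We give the distinguisher side information $\mathcal G$ whose law is the same for all hypotheses $t\in[\theta,\theta+H]$.

\medskip\noindent\emph{Side information.}
Reveal $B_{\theta-r}$ and $B_{\theta+r}$, and let $V=B_{\theta-r}\setminus B_{\theta+r}$. A query is \emph{live} if its answers on these two sets differ. A live query $W$ is \emph{short} if $|W\cap V|\le M$. An item of $V$ is \emph{heavy} if it lies in more than $M^3$ short queries, and \emph{light} otherwise.

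For each heavy item, also reveal whether its lifetime is below, inside, or above $(\theta-\zeta,\theta+\zeta]$. Call the item \emph{critical} if it is inside. For large $r$ this has conditional probability at most $\zeta$. A live query is \emph{good} if it is short and contains no critical item, and \emph{bad} otherwise.

Given $\mathcal G$, the free items of $B_t$ are the light and the critical ones. They are independent, with
\[
\pi(t)=\frac{p-p_-}{p_+-p_-},\qquad p=e^{-t},
\]
where $p_\pm=e^{-\theta\pm r}$ for light items and $p_\pm=e^{-\theta\pm\zeta}$ for critical items. Set $u_x=1$ if $x$ lies in a bad query, as every critical item does. Otherwise set $u_x=\min\{1,\max\chi_{W,x}\}$, with the maximum over good queries $W\ni x$. A free item can be pivotal only for a live query, so Lemma~\ref{lem:score} applies conditionally on $\mathcal G$.

The sum $S$ has at most $N=\sum_{W\text{ live}}|W\cap V|$ nonzero terms, each bounded by a constant. The term of $x$ depends only on $x$ and on the at most $M^4$ free items that share a good query with $x$. Since sharing is symmetric, there is a dependency graph of degree at most $(M^4+1)^2$. Thus Lemma~\ref{lem:gauss} applies with $\sigma(t)^2=\E[S^2\mid\mathcal G]+N/M$.

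\medskip\noindent\emph{The variance.}
We claim that for each $s\in[0,H]$,
\begin{equation}\label{eq:var}
\int_{\theta_1}^\infty\E\,\sigma(\theta+s)^2\,d\theta\le(1+O(\gamma))c_\lambda q .
\end{equation}
Use \eqref{eq:energy}, and consider first the items $x$ outside bad queries. They are light, and so is every free $y$ with $\partial_yu_x\ne0$. Bound their terms by \eqref{eq:max}, and extend the sums to all queries and all $x,y\in V$, keeping the coefficients of light items. The event $x\in V$ has probability $p_+-p_-$ and is independent of $\chi_{W,x}(B_t)$. Likewise the event $x,y\in V$ is independent of $\partial_y\chi_{W,x}(B_t)$. After averaging over $\mathcal G$, the two coefficients therefore become
\[
(p_+-p_-)\frac{(\pi')^2}{\pi(1-\pi)}=p\Bigl(\frac p{p-p_-}+\frac p{p_+-p}\Bigr)\le(1+\gamma)p
\qquad\text{and}\qquad(p_+-p_-)^2(\pi')^2=p^2 ,
\]
provided $r$ is large. By Lemma~\ref{lem:single}, these items contribute at most $(1+\gamma)^2c_\lambda q$ to \eqref{eq:var}.

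For the other terms, \eqref{eq:occ} shows that every query satisfies
\[
\int_r^\infty\E\bigl[|W\cap V|^2\,1_{W\text{ live}}\bigr]\,d\theta\le\sum_{l\ge1}l\Pr(\Bin(l,e^{-2r})<\lambda)=:C_r<\infty .
\]
In particular $\int_r^\infty\E N\,d\theta\le C_rq$. A light item in a bad query contributes $O(1)$ to \eqref{eq:energy}, and a critical item contributes $O(\zeta^{-2})$. We count them as follows.
\begin{itemize}
\item The expected number of items of $V$ in live queries that are not short integrates to at most $C_rq/M$.
\item Given $B_{\theta\pm r}$, a short query is bad with probability at most $M\zeta=1/M$. So short bad queries hold at most $N/M$ items of $V$ in expectation.
\item There are at most $N/M^3$ heavy items. So critical items contribute $O(\zeta^{-1}N/M^3)=O(N/M)$ in expectation.
\end{itemize}
Including the summand $N/M$ of $\sigma^2$, these terms integrate to $O(C_rq/M)$. Taking $M$ large proves \eqref{eq:var}.

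\medskip\noindent\emph{The error probability.}
Let $f$ be the indicator of an event determined by the answers, and let $g(s)=\E[f(B_{\theta+s})\mid\mathcal G]$. Put $\rho=\int_0^H\sigma(\theta+s)\,ds$. We show that
\begin{equation}\label{eq:errors}
g(0)+1-g(H)\ge2(1-\gamma)\,\Phi\bigl(-(1+2\gamma)\rho/2-\gamma\bigr).
\end{equation}
This is clear if $g$ is identically $0$ or $1$. Otherwise $0<g<1$ throughout, and we write $g(s)=\Phi(z(s))$. Lemmas~\ref{lem:score} and~\ref{lem:gauss} give
\[
|z'(s)|\le(1+\gamma)\sigma(\theta+s)+C(1+|z(s)|).
\]
Let $\Phi(z_*)=1-\gamma$. If $|z|\ge z_*$ throughout, then $z$ has constant sign, and the left side of \eqref{eq:errors} is at least $1-\gamma$. Otherwise $y=\int_0^H|z'|$ satisfies $y\le(1+\gamma)\rho+CH(1+z_*+y)$. For small $H_1$ this gives $y\le(1+2\gamma)\rho+2\gamma$. An interval of length $y$ has Gaussian measure at most $1-2\Phi(-y/2)$, and \eqref{eq:errors} follows.

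Finally, average \eqref{eq:errors} over $\mathcal G$ using convexity, and set $R(\theta)=(1+2\gamma)\E\rho$. The Cauchy--Schwarz inequality and \eqref{eq:var} give the required bound on $\int R^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:classical}
Here $\lambda=1$, so $1\le w\le2$. Write $q=q(n;\alpha,\delta)$, and note that $q\ge1$ because $\alpha<n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\alpha\le2$, so that $k=\Theta(\min\{n,D/h^2\})$. If $n\ge16C_0D/h^2$, the lower bound is Theorem~\ref{thm:threshold} with the promise $[L_0,n]$. Otherwise $k=\Theta(n)$. In that case increase $\alpha$ toward $2$ and $\delta$ toward $1/3$ until $n=16C_0D/h^2$, which is possible unless $n=O(1)$. The problem only gets easier, and we obtain $q=\Omega(n)$.

For the upper bound, combine Lemmas~\ref{lem:small} and~\ref{lem:upper}, with both error parameters equal to $\delta/3$. If the hypothesis $m\le n$ of Lemma~\ref{lem:small} fails, then $n=O(k)$ and we query all singletons.

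Now let $\alpha>2$, so that $k=\Theta(\min\{n/\alpha,1+D/h\})$. Put $s=\lceil n/\alpha\rceil-1\ge n/(2\alpha)$. No output is valid for both sizes $s$ and $n$. Suppose $q\le s/2$, and pick one item from each query. A uniformly random $s$-set contains all the picked items with probability at least $(4\alpha)^{-q}$, and then it has the same answers as the full set. Hence $\delta\ge(1-\delta)(4\alpha)^{-q}$. Whether or not $q\le s/2$, we get $q=\Omega(k)$.

This suffices unless $\log_\alpha(n/k)$ exceeds a large constant. In that case $k\ge1+D/h$, so $L_0=O(\alpha k)$ and $n/L_0\ge\max\{2\alpha^2,\sqrt{n/k}\}$. Theorem~\ref{thm:threshold} with the promise $[L_0,n]$ gives $q=\Omega(k\log_\alpha(n/k))$.

It remains to prove the upper bound for $\alpha>2$. If $k=n/\alpha$, query the blocks of a partition into $O(k)$ sets of size at most $\alpha$, and output $\lfloor\alpha\rfloor$ times the number of positive blocks. Otherwise let $L=\lceil k/\alpha\rceil$. Lemma~\ref{lem:upper} handles the promise $[L,n]$ with $O(k\log_\alpha(n/k))$ queries. If $L>1$, also run Lemma~\ref{lem:list} with $\eps=1$ and $d_1=2L$. It costs $O(L\ln(en/L))=O(k\log_\alpha(n/k))$ queries. Return its output if that is at most $2L$, and the other estimate if not. When this second algorithm succeeds, an output at most $2L$ is valid, and a larger one implies $d>L$. So it suffices to run both with error $\delta/2$.
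\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is Theorem~\ref{thm:thresholdsharp} with the promise $[\lceil D/\eps^2\rceil,n]$. For the upper bound, fix a small $\gamma>0$. Apply Lemma~\ref{lem:small} with $\gamma\delta$ in place of $\delta$ and with $\delta'=(1-2\gamma)\delta$, and then apply Theorem~\ref{thm:thresholdsharp}. We have $m=\Theta_\gamma(D/\eps^2)$ and $D=\Theta(z_\delta^2)$, so the extra $O(m+\eps m\ln(n/m))$ queries are of lower order. Since $z_{\delta'}\le z_\delta+O(\gamma)$, letting $\gamma\to0$ finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
For classical queries, the order of the complexity is now known for all $n$, $\alpha$ and $\delta\le1/3$. Two questions remain open. First, for $\lambda\ge2$ we do not determine the complexity when the promise lies mostly below $L_0$. There the size of $B_\theta$ fluctuates too much for our reduction. Second, the leading constant is determined only for fixed $\lambda$ and $\alpha\to1$. We do not know whether independent choice of items is also asymptotically optimal for a fixed factor such as $\alpha=2$.

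\appendix
\section{The Upper Bounds}\label{app:upper}
The algorithms adapt familiar designs: geometrically spaced sampling rates \cite{DS10,Bsh19,BCHHO}, counting positive answers \cite{Lan17}, maximum likelihood \cite{PW21}, list-disjunct matrices \cite{INR10}, and linear counting \cite{WVT90}. We give proofs because we need the dependence on all parameters.

\subsection{Definitions and a Decoding Rule}
A \emph{$p$-query} includes each item independently with probability $p$. Suppose that, for each promised $d$, a statistic $Y$ falls in an interval $J_d$ with probability at least $1-\delta$. Suppose also that $J_d\cap J_{d'}=\emptyset$ whenever $d'>\alpha d$. Then the largest $d'$ with $Y\in J_{d'}$ is an $\alpha$-estimate with probability at least $1-\delta$. We call this \emph{interval decoding}.

\subsection{All Thresholds}
\begin{lemma}\label{lem:upper}
For all $\lambda\le L\le U\le n$, we have $q_\lambda(L,U;\alpha,\delta)\le\kappa(\ln(U/L)+5)+1$, where $\kappa=C(1/h+D/(wh^2))$ and $C$ is an absolute constant.
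\end{lemma}
\begin{proof}
Let $\tau_d=\sum_{l=\lambda}^dE_l/l$, where the $E_l$ are independent exponentials of mean $1$, and let $t_d=\E\tau_d$. The variable $\tau_d$ has the law of the $\lambda$th largest of $d$ lifetimes. So an $e^{-y}$-query is positive with probability $\Pr(\tau_d>y)$. Also $\Var\tau_d\le2/\lambda$ and $t_U-t_L\le\ln(U/L)$.

Starting from $y_0=\max\{0,t_L-2\}$, lay down consecutive intervals of length $1/\kappa$ until their right end $y_1$ is at least $t_U+3$. In each interval pick a uniform $y$ and ask an $e^{-y}$-query, all independently. Let $Y$ count the positive answers. Its mean is $m_d=\kappa\int_{y_0}^{y_1}\Pr(\tau_d>y)\,dy$. By Chebyshev's inequality, $\tau_d\in[y_0,y_1-1]$ with probability at least $1/2$. Hence
\[
m_{d+1}-m_d\ge\frac\kappa2\,\E\min\Bigl\{1,\frac{E_{d+1}}{d+1}\Bigr\}\ge\frac\kappa5\ln\frac{d+1}d .
\]
By interval decoding, it suffices to show $\Pr(|Y-m_d|>\kappa h/10)\le\delta$. Call a query \emph{atypical} if its answer differs from $1_{y<t_d}$. Put $\eta=h/100$ and $s=\lambda\min\{\eta,1\}/4$.

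Suppose $s\eta<2$. Then $h=O(\lambda^{-1/2})$ and $w=O(\sqrt\lambda)$. The expected number of atypical queries is at most $\kappa\E|\tau_d-t_d|$, so $\Var Y\le1+\kappa\sqrt{2/\lambda}$. Freedman's inequality bounds the failure probability by $2\exp(-\Omega(\kappa h^2\sqrt\lambda))\le\delta$.

Suppose $s\eta\ge2$. Then $s=\Omega(w)$. Since $s\le\lambda/4$,
\[
\ln\E e^{\pm s(\tau_d-t_d)}\le\sum_{l\ge\lambda}\frac{s^2}{l^2}\le\frac{2s^2}\lambda\le\frac{s\eta}2 .
\]
Using $x_+\le e^{sx}/(es)$, the number of atypical queries with $|y-t_d|>\eta$ has mean
\[
\nu\le\kappa\,\E(|\tau_d-t_d|-\eta)_+\le\frac{2\kappa}{es}e^{-s\eta/2}\le\frac{\kappa\eta}e\,e^{-s\eta/2}.
\]
By the Chernoff bound, this number exceeds $\kappa\eta$ with probability at most $(e\nu/(\kappa\eta))^{\kappa\eta}\le e^{-\kappa s\eta^2/2}\le\delta$. At most $2\kappa\eta+2$ queries have $|y-t_d|\le\eta$, and the number with $y<t_d$ is within $1$ of its mean. So, except with probability $\delta$, we have $|Y-m_d|\le6\kappa\eta+5\le\kappa h/10$.
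\end{proof}

\subsection{The Leading Constant}
\begin{lemma}\label{lem:uppersharp}
Under the hypotheses of Theorem~\ref{thm:thresholdsharp}, $(4/c_\lambda+o(1))z_\delta^2\eps^{-2}\ln(U/L)$ queries suffice.
\end{lemma}
\begin{proof}
Fix $\gamma>0$ and let $\kappa=4(1+\gamma)^2z_\delta^2/(c_\lambda h^2)$. Choose $A\to\infty$ with $A=o(\ln(U/L))$ and $e^A\le L/2$. For each $y\in\kappa^{-1}\mathbb Z\cap[\ln L-A,\ln U+A]$, ask an independent $e^{-y}$-query, with answer $Y_y$. This makes $(1+o(1))\kappa\ln(U/L)$ queries. Put
\[
\psi=\frac{F'}{F(1-F)},\qquad G(x)=\sum_y\psi(x-y)\bigl(Y_y-F(x-y)\bigr).
\]
The density $F'(x)=e^{\lambda x-e^x}/(\lambda-1)!$ is log-concave, hence so are $F$ and $1-F$. Each summand of $G$ is a translate of $(\ln F)'$ or $(\ln(1-F))'$, so $G$ is non-increasing. Output $e^{\hat x+h/2}$ for a zero $\hat x$ of $G$, if there is one. The output is valid when $G(\ln d-h/2)>0>G(\ln d+h/2)$. So for $\eta=\pm h/2$ and $G_\eta=G(\ln d+\eta)$, it suffices to prove $\Pr(\eta G_\eta\ge0)\le\delta/2$.

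We have $\psi(x)\le\lambda+e^x$. Write $\mu=de^{-y}$. Comparing the first $\lambda$ binomial and Poisson probabilities gives
\[
|\E Y_y-F(\ln\mu)|=O\bigl(\mu(1+\mu)^\lambda e^{-\mu}/d\bigr),
\]
and $1/d\le\eps^2=o(h)$. As $\kappa,A\to\infty$, convergence of Riemann sums gives, uniformly in $d\in[L,U]$,
\[
\E G_\eta=-(1+o(1))\eta\kappa c_\lambda,\qquad\Var G_\eta=(1+o(1))\kappa c_\lambda .
\]
The centered summands $\omega_y$ of $G_\eta$ satisfy $\sum_y\E|\omega_y|^3e^{|\omega_y|/4}=O(\kappa)$. This is because $|\omega_y|\le(\lambda+2\mu)|Y_y-\E Y_y|$ and $\Var Y_y=O(\mu(1+\mu)^\lambda e^{-\mu})$.

Passing to a subsequence, assume that $z_\delta$ has a finite or infinite limit. If it is finite, Lyapunov's central limit theorem gives $\Pr(\eta G_\eta\ge0)=\Phi(-(1+\gamma)z_\delta)+o(1)$. If it is infinite, a second-order expansion of each $\E e^{\eta\omega_y}$ gives
\[
\Pr(\eta G_\eta\ge0)\le\E e^{\eta G_\eta}\le\exp\bigl(-(1+o(1))(1+\gamma)^2z_\delta^2/2\bigr).
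\]
In both cases the bound is eventually below $\Phi(-z_\delta)=\delta/2$. Now let $\gamma\to0$.
\end{proof}

\subsection{Few Defectives}
In this subsection $\lambda=1$ and $0<\eps\le1$.

\begin{lemma}\label{lem:list}
Let $1\le d_1\le n$. There is an algorithm whose output is always at least $d$, and is at most $(1+\eps)d$ with probability at least $1-\delta$ when $1\le d\le d_1$. With $s$ ranging over the powers of two in $[1,d_1]$, its number of queries is
\[
O\Bigl(\sum_s\Bigl(s\ln\frac{en}{\eps s}+\frac1\eps\min\Bigl\{D,\ s\ln\frac{en}s\Bigr\}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Output the number of items that lie in no negative query. To handle $s\le d<2s$, ask $\lceil16s\ln(en/(\eps s))+16R/\eps\rceil$ independent $\frac1{4s}$-queries, with $R$ chosen below. Let $l=\lfloor\eps s\rfloor+1$. Each query avoids the defectives and meets a given set of $l$ other items with probability at least $l/(16s)$. By a union bound over at most $(en/l)^l$ such sets, the output exceeds $d+\eps s$ with probability at most $e^{-R}$.

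We can take $R=D$. Alternatively, some $R=O(s\ln(en/s))$ allows a union bound over all defective sets of size below $2s$, which yields fixed queries that never fail. Use the cheaper option for each $s$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $m=4\lceil CD/\eps^2\rceil$, where $C$ is a large absolute constant. If $m\le n$, then for every $\delta'>0$,
\[
q(n;1+\eps,\delta'+2\delta)\le q_1(m/4,n;1+\eps,\delta')+O\bigl(m+\eps m\ln(n/m)\bigr).
\]
\end{lemma}
\begin{proof}
Let $d_0=\lceil CD/\eps\rceil$. We run three algorithms in parallel. The first is Lemma~\ref{lem:list} with $d_1=2d_0$. Splitting its sum at $s=D$ shows that it makes $O\bigl(\frac D\eps\ln\frac{en}{\eps D}\bigr)=O(m+\eps m\ln(n/m))$ queries.

The second assigns the items independently and uniformly to $m$ buckets, queries each bucket, and counts the positive ones. This count $Y$ has mean $m_d=m(1-(1-1/m)^d)$, and $m_{d+1}-m_d\ge1/4$ for $d\le m$. Expose the buckets of the defectives one at a time. Each increment of the Doob martingale of $Y$ is a centered collision indicator times a factor of absolute value at most $1$. Its conditional variance is thus at most $d/m$.

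By Freedman's inequality, for $d_0\le d\le m$ the count lies in $J_d=[m_d-\eps d/20,\ m_d+\eps d/20]$ except with probability $2\exp(-\Omega(\min\{\eps^2m,\eps d\}))\le\delta$. If $(1+\eps)d<d'\le m$, then $m_{d'}-m_d>\eps d'/8$, so $J_d$ and $J_{d'}$ are disjoint. Interval decoding therefore works on $[d_0,m]$.

The third is an optimal algorithm for the promise $[m/4,n]$ with error $\delta'$.

Return the first output if it is at most $2d_0$. Otherwise return the second if $Y\le\max J_{m/4}$, and the third if not. When the first algorithm succeeds, an output at most $2d_0$ is valid and a larger one implies $d>d_0$. If $d_0<d<m/4$, the event $Y\in J_d$ rules out the third output. If $m/4\le d\le m$, both later algorithms apply. If $d>m$, then by monotonicity $Y\ge\min J_m>\max J_{m/4}$ except with probability $\delta$, which rules out the second output. In each case the error is at most $2\delta+\delta'$.
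\end{proof}

\end{document}
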